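\documentclass[10pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\reg}{\mathcal R}
\newcommand{\h}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

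\title{Steepness of integrable Hamiltonians with a hyperbolic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nekhoroshev's theorem gives exponentially long stability for perturbations of a steep integrable Hamiltonian, but steepness is hard to check in the absence of convexity. We show that it is forced by a single singular fibre. If a real analytic integrable system has a nondegenerate, non-splitting singular fibre containing a hyperbolic equilibrium or a hyperbolic periodic orbit, then it is steep outside a proper analytic subset of every adjacent family of Liouville tori. The number of degrees of freedom is arbitrary. For instance, a system of $n$ pendula with any analytic Morse potentials is steep on almost every torus, in all regimes of libration and rotation. The proof rests on Ax's functional version of Schanuel's conjecture.
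\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
An \emph{integrable system} will mean a real analytic symplectic manifold $M$ of dimension $2n$ with a real analytic map $F=(F_1,\dots,F_n):M\to\R^n$ whose components Poisson commute and are independent on a dense set. Its Hamiltonian is $H=F_1$. A \emph{fibre} is a connected component of a level set of $F$, and a \emph{Liouville torus} is a compact fibre along which $F$ is a submersion. The Liouville tori form an analytic manifold, on which action variables give charts with affine transition maps. We call its connected components \emph{regions}.

The two main stability theorems for perturbations of $H$ require hypotheses on $H$ as a function of the actions. KAM theory applies under Kolmogorov's condition that the Hessian be invertible, and controls a Cantor family of tori. Nekhoroshev's theorem controls an open set of initial conditions, and requires \emph{steepness} (Definition \ref{steepdef}).

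\begin{theorem}[{\cite{nek77}, see also \cite[Thm. 1]{gcb}}]\label{nekho}
Let $h$ be real analytic and steep on an open set $U\subset\R^n$, and let $C\subset U$ be compact. There are $a,b>0$ with the following property. If $f$ is real analytic on $U\times\T^n$ and $\eps>0$ is small enough, every trajectory of $h+\eps f$ with $I(0)\in C$ satisfies
\[
|I(t)-I(0)|\leq\eps^b\qquad\text{for }|t|\leq\exp(\eps^{-a}).
\]
\end{theorem}

Kolmogorov's condition does not imply steepness, even at a generic point: the function $I_1^2+I_2^2-I_3^2-I_4^2$ is nowhere steep. Steep functions are generic \cite{nek73}, but this does not help with a given system. The actions of such a system are transcendental functions of $F$, and steepness involves derivatives whose order grows with $n$.

For Kolmogorov's condition, Kn\"orrer \cite{knorrer} found that one can avoid computing the actions by looking near a singular fibre. Zung extended his result to any corank. In the case of an equilibrium it reads:

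\begin{theorem}[{\cite[Thm. 2.1]{zung}}]\label{zungthm}
Let $N$ be a compact, nondegenerate, non-splitting singular fibre of saddle type. Assume that $N$ contains a point where $dF=0$ and where the linearized vector field of $H$ is invertible. Then $H$ satisfies Kolmogorov's condition at every Liouville torus close enough to $N$.
\end{theorem}

By analyticity, the condition then holds almost everywhere on the adjacent regions. We consider the corresponding problem for Nekhoroshev's theory.

\begin{question}\label{question}
Can the steepness of an integrable system with any number of degrees of freedom be deduced from its singularities, with no convexity assumption?
\end{question}

\subsection{Our results}
We answer Question \ref{question} positively, under the hypotheses of Theorem \ref{zungthm} and more generally.

\subsubsection{Steepness almost everywhere}
Our hypothesis is the existence of a \emph{hyperbolic singularity} $(N,o)$, in the sense of Definition \ref{hypdef}. Here $N$ is a compact fibre whose singular points are nondegenerate without elliptic component. The point $o\in N$ accounts for the whole complex bifurcation diagram of $N$, and the normal exponents of $H$ at $o$ have non-zero real parts. This covers the analytic systems satisfying conditions 1)--3) of \cite[Sect. 2]{zung}, and it also allows focus-focus components. A region is \emph{adjacent} to $o$ if its tori accumulate at $o$. The \emph{rank} of $o$ is the rank of $dF(o)$.

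The general statement is Theorem \ref{main}. When $o$ is an equilibrium or lies on a periodic orbit of the following kind, nothing further has to be checked.

\begin{theorem}\label{mainsimple}
Let $(N,o)$ be a hyperbolic singularity of an integrable system. Assume that $o$ has rank $0$, or that it has rank $1$ and is not an equilibrium of $H$. Then every region $\reg$ adjacent to $o$ contains a closed analytic subset $Z$ with empty interior such that $H$ is steep at every torus of $\reg\setminus Z$.
\end{theorem}

In particular $Z$ has measure zero. The conclusion concerns the whole region, including the tori far from $N$. Covering a compact set by finitely many action-angle charts, we get from Theorem \ref{nekho}:

\begin{corollary}\label{stability}
In the setting of Theorem \ref{mainsimple}, let $C\subset\reg\setminus Z$ be compact. There are $a,b>0$ such that, for every real analytic $f:M\to\R$ and every small enough $\eps>0$, the integrals $F$ vary by at most $\eps^b$ during a time $\exp(\eps^{-a})$ along each trajectory of $H+\eps f$ starting on a torus of $C$.
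\end{corollary}

The next examples show that the shape of the statement is forced.

\begin{example}\label{examples}
(i) Unlike in Theorem \ref{zungthm}, non-steep tori may accumulate at $N$. Let $H=H_1-H_2$, where $H_1$ and $H_2$ are identical pendula. Then $H$ vanishes on the diagonal of the action plane, and so is not steep along it.

(ii) In rank at least $2$ some further hypothesis is needed. The sum of a pendulum and a linear function of two actions is nowhere steep.

(iii) An elliptic equilibrium gives no information, since any function of the quantities $p_i^2+q_i^2$ is integrable.
\end{example}

\subsubsection{Weakly coupled pendula}
Let $V_1,\dots,V_n$ be real analytic Morse functions on the circle, and consider on $T^*\T^n$ the Hamiltonian
\begin{equation}\label{pendula}
H=\sum_{i=1}^nH_i,\qquad H_i=\tfrac12p_i^2+V_i(q_i).
\end{equation}
For $V_i=\cos$, the function $H_i$ is strictly concave in its action during libration and strictly convex during rotation. Suppose that at least three pendula librate and at least three rotate. Then the Hessian of $H$ vanishes on a real plane contained in $\ker dH$, and the cubic term of $H$ vanishes on a line of this plane. So the two classical tests for steepness, quasi-convexity and the three-jet condition, fail at every such torus. Nevertheless:

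\begin{corollary}\label{pendulacor}
The Hamiltonian \eqref{pendula} is steep outside a closed analytic subset with empty interior of each of its regions. The conclusion of Corollary \ref{stability} therefore holds on every compact subset of an open set of full measure in $T^*\T^n$, for every analytic coupling $f$.
\end{corollary}

\begin{proof}
A region is a product of maximal families of regular level curves of the $H_i$. Each such family accumulates at a saddle $o_i$. Indeed, at the lower end of its energy interval it accumulates at a saddle or at a local minimum. In the second case its curves are contractible, so the interval is bounded above, and the family accumulates at a saddle at the upper end.

Let $N_i$ be the fibre of $H_i$ through $o_i$. Its singular points are saddles. Put $N=\prod N_i$ and $o=(o_1,\dots,o_n)$. In the coordinates $H_1,\dots,H_n$, the discriminant of any point of $N$ is a union of some of the hyperplanes $H_i=H_i(o_i)$, and all of them occur at $o$. The exponents at $o$ are real and non-zero. Thus $(N,o)$ is a hyperbolic singularity of rank $0$, and Theorem \ref{mainsimple} applies.
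\end{proof}

\subsubsection{Hyperbolic tori of higher dimension}
When $o$ has rank $r$, it lies on a centre manifold which carries an integrable Hamiltonian $h_0$ with $r$ degrees of freedom. Theorem \ref{main} transfers a strong form of steepness from $h_0$ to $H$. It has the following consequences (see Remark \ref{lowrank}). If $r=2$, the conclusion of Theorem \ref{mainsimple} holds as soon as the isoenergetic determinant of $h_0$ does not vanish identically. If $h_0$ is quasi-convex, with $r$ arbitrary, the steep tori have density $1$ at $o$. This applies to the a priori unstable systems made of convex rotators and any number of pendula. With one pendulum, all the tori close to the separatrix are steep.

\subsection{Related work}
The closest results are those of Kn\"orrer and Zung quoted above, and those of Rink \cite{rink} and Dullin and V\~u Ng\d{o}c \cite{dvn} near a focus-focus point. They concern the second derivatives of $H$. We take from them the idea of using the logarithmic behaviour of the actions.

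Ilyashenko \cite{ilyashenko} and Niederman \cite{niederman} related steepness to the critical points of restrictions to affine subspaces, and we use this point of view. Algebraic criteria on the Taylor coefficients in the actions are due to Nekhoroshev \cite{nek73}, Schirinzi and Guzzo \cite{sg}, and Barbieri \cite{barbieri1,barbieri2}. To apply them one must first know these coefficients. Particular systems, such as the periodic Toda lattice \cite{hk} and central motion \cite{bf}, have been treated through convexity or quasi-convexity. We know of no earlier criterion for steepness in terms of singularities.

Our proof uses a compactness argument, and gives no explicit value for the steepness indices. It does not cover focus-focus fibres whose pinch points have different complex discriminants.

\section{Recollections}

\subsection{Steepness}
We follow the formulation of \cite{gcb}.

\begin{definition}\label{steepdef}
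A function $h$ is \emph{steep} on $U\subset\R^n$ if $\inf_U|\nabla h|>0$ and there are $\delta,C_j>0$ and $\alpha_j\geq1$ with the following property. For every $I\in U$, every linear subspace $V$ of dimension $j\geq1$ orthogonal to $\nabla h(I)$, and every $\rho\in(0,\delta]$,
\[
\max_{0\leq\eta\leq\rho}\ \min_{u\in V,\ |u|=\eta}|\pi_V\nabla h(I+u)|\geq C_j\rho^{\alpha_j},
\]
where $\pi_V$ is the orthogonal projection. We say that $H$ is \emph{steep at a Liouville torus} if it is steep near this torus in every system of action variables.
\end{definition}

\subsection{Nondegenerate singularities}\label{singsec}
A \emph{normal chart} at $m\in M$ consists of analytic Darboux coordinates centred at $m$, and analytic coordinates on $\R^n$ centred at $F(m)$, in which $F$ is a product of blocks of three kinds:
\begin{itemize}
\item \emph{regular}: $(p,q)\mapsto p$;
\item \emph{saddle}: $(p,q)\mapsto b=pq$;
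\item \emph{focus-focus}: $(p_1,p_2,q_1,q_2)\mapsto(u,v)$, where $z=u+iv=PQ$ with $P=p_1-ip_2$ and $Q=q_1+iq_2$.
\end{itemize}
By Vey's theorem \cite{vey} and its version with parameters (see \cite{mz}), the points with a normal chart are the regular points and the nondegenerate singular points without elliptic component. The \emph{discriminant} $D_m\subset(\C^n,F(m))$ is the germ of the set of critical values of the complexified germ of $F$ at $m$. It is the union of the hypersurfaces $b=0$ and $u\pm iv=0$. Their number is the corank of $m$.

\begin{definition}\label{hypdef}
A \emph{hyperbolic singularity} is a compact fibre $N$ with a singular point $o\in N$ such that:
\begin{itemize}
\item[(i)] every point of $N$ has a normal chart;
\item[(ii)] (non-splitting) $D_m\subset D_o$ for every $m\in N$;
\item[(iii)] at $o$, one has $\partial H/\partial b\neq0$ for each saddle block and $\partial H/\partial u\neq0$ for each focus-focus block.
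\end{itemize}
\end{definition}

Condition (iii) says that the normal exponents of $H$ at $o$ have non-zero real parts, so it does not depend on the chart.

Fix a hyperbolic singularity with $F(N)=0$. Let $r$ be the rank of $o$ and put $k=n-r\geq1$. By (ii), $r$ is the least rank on $N$. The points of $N$ of rank $r$ therefore form a compact set. By (i) it is an $r$-dimensional submanifold, whose components are orbits of the joint flow of $F$. So the orbit of $o$ is compact, and the analytic normal form along compact nondegenerate orbits gives:

\begin{theorem}[{\cite{ito}, \cite[Thm. 2.1]{mz}}]\label{orbitnf}
The normal chart at $o$ can be chosen so that its regular components $y_1,\dots,y_r$, seen as functions of $F$, have $1$-periodic flows near the orbit of $o$.
\end{theorem}

\begin{notation}\label{coords}
We fix such a chart. We complete $y$ to holomorphic coordinates $(x,y)\in\C^k\times\C^r$ on $(\C^n,0)$, taking for the $x_i$ a function $\pm b$ for each saddle block and the pair $u\pm iv$ for each focus-focus block. The \emph{centre Hamiltonian} is $h_0(y)=H(0,y)$. Up to a linear change of variables, it is the restriction of $H$ to the centre manifold of $o$, written in action variables.
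\end{notation}

A \emph{box} at $m\in N$ is a product, over the blocks of a normal chart, of sets $\{|p|,|q|<\delta\}$ or $\{|P|,|Q|<\delta\}$. Over the small real values $c\notin D_m$, the restriction of $F$ to a box is a locally trivial fibration. Put $q=0$ in the regular blocks, $q=\pm\delta/2$ in the saddle blocks and $Q=\delta/2$ in the others. This defines finitely many analytic sections $\sigma$ of $F$ near $0$, the \emph{sections of the box}. Each $\sigma(0)$ is a regular point of $N$. For small $c\notin D_m$, each component of the intersection of the box with $F^{-1}(c)$ contains a point $\sigma(c)$.

Since $N$ is compact and open in $F^{-1}(0)$, the fibres passing close enough to $o$ are compact and lie in any given neighbourhood of $N$. By (ii), such a fibre is a Liouville torus exactly when its value is not in $D_o$. These tori form finitely many families $(T_c)_{c\in\Sigma}$, which we call \emph{sheets}. Here $T_c$ is the fibre through $\sigma(c)$, for a section $\sigma$ of a box at $o$. For a suitable choice of signs in Notation \ref{coords}, $\Sigma$ is the set of small real values at which the saddle coordinates $x_i$ are positive and the other $x_i$ are non-zero. Every region adjacent to $o$ contains a sheet.

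\subsection{Limits of analytic sets}
We need three classical facts. The first follows from the Cauchy--Crofton formula (see \cite[Ch. 5]{yc}). The other two are due to Bishop \cite{bishop} and Stoll \cite{stoll}; see \cite[\S\S15--17]{chirka}.

\begin{theorem}\label{limits}
\leavevmode
\begin{itemize}
\item[(i)] For a globally subanalytic family of subsets of $\R^m$ of dimension at most $e$, there is a constant $C$ such that each member has $e$-dimensional volume at most $CR^e$ in each ball of radius $R$.
\item[(ii)] A sequence of closed analytic subsets of pure dimension $d$ of a complex manifold, with locally uniformly bounded volumes, has a subsequence converging to an analytic subset $S_\infty$ which is empty or of pure dimension $d$. The convergence is in the local Hausdorff sense, and the integration currents converge to a positive holomorphic chain with support $S_\infty$.
\item[(iii)] A closed analytic subset of $\C^m$ of pure dimension $d$, whose volume in the ball of radius $R$ is $O(R^{2d})$, is algebraic.
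\end{itemize}
\end{theorem}

\subsection{The theorem of Ax}

\begin{theorem}[{\cite[Thm. 3]{ax}}]\label{axthm}
Let $W_1,\dots,W_\ell$ be holomorphic functions on a connected complex manifold, linearly independent over $\Q$ modulo constants. Let $e$ be the generic rank of $(dW_1,\dots,dW_\ell)$. Then
\[
\operatorname{tr.deg}_\C\C(W_1,\dots,W_\ell,\exp W_1,\dots,\exp W_\ell)\geq\ell+e.
\]
\end{theorem}

\section{Steepness near a hyperbolic singularity}

\subsection{Functions of finite type}
Let $\K$ be $\R$ or $\C$.

\begin{definition}
A holomorphic function $h$ near $I\in\C^n$ is \emph{of finite type over $\K$ at $I$} if, for every linear subspace $V\subset\C^n$ defined over $\K$, the critical locus of $h|_{I+V}$ contains no germ of complex curve through $I$.
\end{definition}

This notion is invariant under real affine changes of variables, so it makes sense for $H$ at a Liouville torus. Part (ii) of the next lemma is a form of the criteria of \cite{ilyashenko,niederman}. We include a short proof.

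\begin{lemma}\label{finitetype}
\leavevmode
\begin{itemize}
\item[(i)] The points where a holomorphic function is not of finite type over $\C$ form a closed analytic subset of its domain.
\item[(ii)] Let $h$ be real analytic near $I_0\in\R^n$, with $dh(I_0)\neq0$. If $h$ is of finite type over $\R$ at $I_0$, then it is steep near $I_0$.
\end{itemize}
\end{lemma}

\subsection{The general statement}

\begin{theorem}\label{main}
Let $(N,o)$ be a hyperbolic singularity of corank $k$, with centre Hamiltonian $h_0$.
\begin{itemize}
\item[(i)] Assume that $h_0$ is of finite type over $\C$ at real points arbitrarily close to $0$. Then, on every region adjacent to $o$, the Hamiltonian $H$ is steep and of finite type over $\C$ outside a closed analytic subset with empty interior.
\item[(ii)] Assume that $h_0$ is of finite type over $\R$ at $0$. Then, for every sheet $(T_c)_{c\in\Sigma}$, the set of $c$ such that $H$ is steep at $T_c$ has density $1$ in $\Sigma$ at the origin. If $k=1$, it contains every small enough $c\in\Sigma$.
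\end{itemize}
\end{theorem}

\begin{remark}\label{lowrank}
For $r=0$ both hypotheses are empty. For $r=1$ they hold if $h_0$ is not constant. For $r=2$, the function $h_0$ is of finite type over $\C$ wherever $dh_0\neq0$ and its Hessian is non-zero on $\ker dh_0$, that is, wherever its isoenergetic determinant is non-zero. For any $r$, a quasi-convex function is of finite type over $\R$, because at a real point the critical points of its restrictions to real affine subspaces are nondegenerate.
\end{remark}

\subsection{Reformulation in logarithmic charts}
We now isolate the property of the actions that the proof uses.

\begin{definition}\label{logchart}
Let $1\leq s\leq k\leq n$ and $r=n-k$. A \emph{logarithmic chart} consists of holomorphic germs at the origin of $\C^k\times\C^r$, namely a function $H$ and maps $\varphi,\psi_1,\dots,\psi_k$ to $\C^s$, together with a linear map $v:\C^k\to\C^{k-s}$. We require that $(\beta,v):\C^k\to\C^k$ be invertible, where $\beta(x)=\sum_i\psi_i(0)x_i$. The \emph{action map} of the chart is
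\begin{equation}\label{actionmap}
a(x,y)=\Big(\varphi(x,y)+\sum_{i=1}^k\psi_i(x,y)\,x_i\log x_i,\ \ v(x),\ \ y\Big).
\end{equation}
Write $d_xH(0)=\lambda\circ\beta+\kappa\circ v$, with $\lambda$ and $\kappa$ linear forms. The \emph{weights} of the chart are the numbers $\mu_i=\lambda(\psi_i(0))$.
\end{definition}

Expansions such as \eqref{actionmap} are known for saddles \cite[Prop. 3.1]{zung} and for focus-focus points \cite{vungoc,wacheux}. We will prove the analytic and mixed version that we need by the same method of cutting cycles.

\begin{lemma}\label{actions}
For every sheet of a hyperbolic singularity there is a logarithmic chart, with the given function $H$ and with non-zero weights, whose action map is a system of action variables on the sheet up to a real affine transformation. This holds for every local determination of the logarithms that is real on the saddle coordinates and conjugate on each focus-focus pair.
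\end{lemma}

\begin{definition}
A vector $\xi\in(\C^*)^k$ is \emph{non-resonant} if the numbers $\mu_1\xi_1,\dots,\mu_k\xi_k$ are linearly independent over $\Q$, or if they lie in an open half-plane bounded by a line through $0$.
\end{definition}

The main step is the following statement, which also locates the possible exceptions. The diagonal of Example \ref{examples}(i) is a resonant direction.

\begin{proposition}\label{core}
Consider a logarithmic chart such that $h_0=H(0,\cdot)$ is of finite type over $\K$ at $0$. Let $\xi$ be non-resonant. Fix a determination of $\log X$ for $X$ near $\xi$, and put $\log(\eps X_i)=\log\eps+\log X_i$ for $\eps>0$. Then there is $\delta>0$ such that, whenever
\[
0<\eps<\delta,\qquad|X-\xi|<\delta,\qquad|y|<\delta,
\]
the map $a$ is a local biholomorphism at $(\eps X,y)$, and $H\circ a^{-1}$ is of finite type over $\K$ at $a(\eps X,y)$.
\end{proposition}

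Theorem \ref{axthm} enters through the next lemma. It is close to the differential statement in Ax's own proof. We deduce it by ruling out fibres of excess dimension, as is done in \cite{kirby} for the exponential and in \cite{ku} for period maps.

\begin{lemma}\label{axlemma}
Let $t\mapsto W(t)$ be a non-constant holomorphic germ in $\C^k$, and let $\h\subset\C^k$ be the smallest subspace defined over $\Q$ that contains every $W'(t)$. Let $Y\subset(\C^*)^k\times\C^k$ be the Zariski closure of the arc $(X,W)=(\exp W(t),W(t))$. Then the form
\[
\theta=\big(dW_i-dX_i/X_i\big)_{1\leq i\leq k}
\]
maps the tangent space of $Y$ at a general point onto $\h$.
\end{lemma}

\section{Proofs}

\subsection{Proof of Lemmas \ref{finitetype}, \ref{actions} and \ref{axlemma}}

\begin{proof}[Proof of Lemma \ref{finitetype}]
(i) Let $U$ be the domain of $h$. For each $j$, consider the analytic set of pairs $(I,V)\in U\times\mathrm{Gr}(j,n)$ with $dh(I)|_V=0$. The fibres of the holomorphic map $(I,V)\mapsto I+V$ on this set are the critical loci of the restrictions of $h$. By the Cartan--Remmert theorem, the points that are not isolated in their fibre form a closed analytic subset. Its projection to $U$ is analytic, since the Grassmannian is compact. Take the union over $j$.

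(ii) Let $t=(I,e_1,\dots,e_j)$ consist of a point and $j$ vectors, and put
\[
G(t,u)=\Big(dh\big(I+\textstyle\sum_lu_le_l\big)\,e_i\Big)_{1\leq i\leq j},\qquad u\in\C^j.
\]
If $t$ and $u$ are real and the $e_i$ are an orthonormal basis of $V$, then $|G(t,u)|$ is the quantity appearing in Definition \ref{steepdef}. Orthonormal frames form a compact set, so it is enough to prove the estimate for $t$ near a given $t_0$ lying over $I_0$. If $G(t_0,0)\neq0$, the nearby subspaces are not orthogonal to the gradient and there is nothing to prove.

Otherwise $0$ is an isolated zero of $G(t_0,\cdot)$ in $\C^j$. By the Weierstrass finiteness theorem, $\mathcal O_{(t_0,0)}/(G)$ is a finite module over $\mathcal O_{t_0}$. So there is a monic polynomial $\chi_t$ of some degree $D\geq1$, with coefficients holomorphic in $t$, such that $\chi_t(u_1^2+\dots+u_j^2)\in(G)$. For real $(t,u)$ near $(t_0,0)$ this gives
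\[
|\chi_t(|u|^2)|\leq C\,|G(t,u)|.
\]
By Chebyshev's inequality for monic polynomials, the maximum of $|\chi_t|$ on $[0,\rho^2]$ is at least $(\rho^2/4)^D$. This is the required estimate, with exponent $2D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{actions}]
Let $s$ be the number of singular blocks at $o$. There are then $k-s$ focus-focus blocks, and we let $v(x)$ be the list of their components $v$. The flows of these components are rotations near $o$. By Theorem \ref{orbitnf}, the components of $(v(x),y)$ thus have flows of constant period on the tori of the sheet. Up to constants, they are the actions of $n-s$ independent cycles. Complete these cycles to a basis of $H_1(T_c,\Q)$ by $s$ loops.

\smallskip
\emph{The action of a loop.} Cover $N$ by finitely many boxes, called large. Cover it again by finitely many small boxes, such that the union of any two that meet lies in a large one. We take $\Sigma$ small with respect to these finite data.

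Let $\gamma$ be a loop in $T_{c_0}$. Cut it into arcs lying in small boxes, and join a point of each arc to a section of its box, by a path in that box and in $T_{c_0}$. Then $\gamma$ is homotopic to a concatenation of paths, each lying in a large box and going from a point $\sigma(c_0)$ to a point $\sigma'(c_0)$, where $\sigma,\sigma'$ are sections of small boxes. By Definition \ref{hypdef}(ii), $\Sigma$ avoids the discriminants of all the boxes. So these paths can be transported over the universal cover of $\Sigma$.

Compute the action of $\gamma$ with the primitive $\sum p\,dq$ in each large box. A change of primitive at a point $\sigma(c)$ contributes a function of $c$ that is analytic at $0$. So does a regular block. A saddle block and a focus-focus block contribute respectively
\[
b\,\log\frac{q(\sigma'(c))}{q(\sigma(c))}\qquad\text{and}\qquad\re\Big(z\,\log\frac{Q(\sigma'(c))}{Q(\sigma(c))}\Big).
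\]
Since $\sigma(0)$ is a regular point, $p$ and $q$ do not both vanish there. Hence $q\circ\sigma$ is either a unit or $b$ times a unit. Likewise $Q\circ\sigma$ is a unit or $z$ times a unit, and the same holds for $\sigma'$. Up to functions analytic at $0$, the two contributions are therefore $0$ or $\pm b\log|b|$, and $0$ or $\pm\re(z\log z)$. By Definition \ref{hypdef}(ii), each of the holomorphic germs $b$ and $u\pm iv$ is the product of some $x_i$ and a unit. This gives the form \eqref{actionmap}. The other determinations of the logarithms are reached by continuation in $\Sigma$.

\smallskip
\emph{Invertibility of $(\beta,v)$.} Fix $(\xi,0)\in\Sigma$, let $c=(\eps\xi,0)$, and let $\eps\to0$. Differentiating \eqref{actionmap} gives
\begin{equation}\label{det}
\det da(c)=(\log\eps)^s\big(\det(\beta,v)+o(1)\big).
\end{equation}
On the other hand, the flows of the real coordinates of the normal chart at $o$, seen as functions of $F$, make $T_c$ a quotient of $\R^n$ by a lattice. The differentials of the actions of integral cycles form this lattice. So $|\det da(c)|$ is a constant multiple of the volume of $T_c$ for the Lebesgue measure of $\R^n$.

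The torus $T_c$ contains a component of a level set of $F$ in a box at $o$. The volume of this component is a product over the blocks. The factor is $2\delta$ for a regular block, $\log(\delta^2/|b|)$ for a saddle block and $2\pi\log(\delta^2/|z|)$ for a focus-focus block. Thus $|\det da(c)|\geq C|\log\eps|^s$ for some $C>0$, and \eqref{det} shows that $\det(\beta,v)\neq0$.

\smallskip
\emph{The weights.} The first component of $a(\eps\xi,0)$ is real and equals $\varphi(0)+\eps\log\eps\,\beta(\xi)+O(\eps)$. So $\beta$ is real at real values, and hence $\lambda$ is real. For a saddle coordinate we get $\mu_i=\partial H/\partial x_i(0)$. For a focus-focus pair $x_i,x_{i+1}$ we get $\mu_{i+1}=\overline{\mu_i}$ and $\mu_i+\mu_{i+1}=\partial H/\partial u(0)$. By Definition \ref{hypdef}(iii), no weight vanishes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{axlemma}]
The variety $Y$ is irreducible. For $m\in\Z^k\cap\h^\perp$, the functions $m\cdot W$ and $X^m$ are constant on the arc, hence on $Y$. So $dW$ and $\theta$ take their values in $\h$ on $Y$. Let $Y^\circ$ be the Zariski open set of smooth points of $Y$ where $\theta$ has its maximal rank $\ell_0$. Suppose that $\ell_0<\ell:=\dim\h$.

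The local level sets of $W-\log X$ foliate $Y^\circ$, with leaves of dimension $e=\dim Y-\ell_0$. On a leaf, each $X_i$ is a constant multiple of $\exp W_i$, so $W$ is an immersion. If $\ell$ of the $W_i$ were linearly independent over $\Q$ modulo constants on a leaf, Theorem \ref{axthm} would give $\dim Y\geq\ell+e>\dim Y$. Hence on each leaf some function $m\cdot W$ with $m\in\Z^k\setminus\h^\perp$ is constant.

It follows that $Y^\circ$ is the union of the countably many Zariski closed subsets
\[
Y_m=\{p\in Y^\circ: m\cdot dW\text{ vanishes on }\ker\theta|_{T_pY}\},\qquad m\in\Z^k\setminus\h^\perp.
\]
One of them is therefore equal to $Y^\circ$. The arc meets $Y^\circ$ and is tangent to $\ker\theta$, so $m\cdot W(t)$ is constant for this $m$. This contradicts the definition of $\h$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{mainsimple} assuming Proposition \ref{core}}
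Fix a sheet, and the logarithmic chart given by Lemma \ref{actions}. The weights are non-zero, so $dH\neq0$ near the origin. For the same reason the resonant vectors lie in countably many complex hyperplanes. The vectors $\xi$ coming from real values form a real subspace that spans $\C^k$ over $\C$. Hence almost every one of them is non-resonant.

For (ii), take $(\xi,\eta)\in\Sigma$ with $\xi$ non-resonant. By Proposition \ref{core} with $\K=\R$ and Lemma \ref{finitetype}(ii), $H$ is steep at the torus of value $(\eps\xi,\eps\eta)$ for every small $\eps$. The density statement follows by dominated convergence. If $k=1$, the vector $\xi=1$ is non-resonant, and the points $(\eps,y)$ of the proposition include all small elements of $\Sigma$.

For (i), let $\reg$ be a region adjacent to $o$, and take the sheet inside $\reg$. Choose a small real $y_0$ at which $h_0$ is of finite type over $\C$. By continuity, moving the origin to $(0,y_0)$ gives again a logarithmic chart with non-zero weights. Proposition \ref{core} with $\K=\C$ then yields a torus of $\reg$ at which $dH\neq0$ and $H$ is of finite type over $\C$. Let $Z\subset\reg$ be the set where one of these two properties fails. It is a closed analytic subset by Lemma \ref{finitetype}(i). It has empty interior, because $\reg$ is connected and $Z\neq\reg$. Outside $Z$, the Hamiltonian is steep by Lemma \ref{finitetype}(ii).

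Finally, in Theorem \ref{mainsimple} we have either $r=0$, or $r=1$ and $h_0'(0)\neq0$. So it follows from (i) and Remark \ref{lowrank}. \qed

\subsection{Proof of Proposition \ref{core}}
We first treat the logarithms as independent variables. A curve of critical points then lies in an analytic set on which a certain $1$-form vanishes. After rescaling, these sets converge to an algebraic variety, to which Lemma \ref{axlemma} applies.

\medskip
\textit{Step 1 (Freeing the logarithms).} For $w\in\C^k$, put
\begin{align*}
A(x,y,w)&=\Big(\varphi+\sum_i\psi_ix_iw_i,\ \ v(x),\ \ y\Big),\\
J(x,y,w)&=\Big(d\varphi+\sum_iw_i\,d(\psi_ix_i)+\sum_i\psi_i\,dx_i,\ \ dv,\ \ dy\Big).
\end{align*}
We view $J$ as a square matrix, in the basis $(dx,dy)$. Where it is invertible, define the row vector $\omega=dH\cdot J^{-1}$. We write $\omega=(\omega',\omega'',\omega''')$ according to the three blocks of $A$. On the graph $w=\log x$ we have $A=a$ and $J=da$, so there $\omega$ is the differential of $H\circ a^{-1}$. Off the graph, comparing $dA$ with $J$ gives the identity
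\begin{equation}\label{identity}
\langle\omega,dA\rangle=dH+\alpha,\qquad\text{where}\quad\alpha=\sum_i\langle\omega',\psi_i\rangle\,(x_i\,dw_i-dx_i).
\end{equation}

Now let $L=\log\eps$, and substitute $x=\eps X$ and $w_i=L+W_i$. Put $\beta_y(x)=\sum_i\psi_i(0,y)x_i$. Fix a small ball $B\subset\C^r$ around $0$ such that $(\beta_y,v)$ is invertible on its closure. Write $d_xH(0,y)=\lambda_y\circ\beta_y+\kappa_y\circ v$ and $\mu_i(y)=\lambda_y(\psi_i(0,y))$.

As $\eps\to0$, the first block of $J$ divided by $L$ tends to $\beta_y(dx)$. The convergence is uniform for $y\in B$ and $(X,W)$ bounded. On such sets $J$ is therefore invertible for small $\eps$, which proves the first assertion of the proposition. With the same uniformity,
\begin{gather}
A\longrightarrow(\varphi(0,y),\,0,\,y),\qquad(L\omega',\,\omega'',\,\omega''')\longrightarrow(\lambda_y,\,\kappa_y,\,dh_0(y)),\label{limA}\\
\frac L\eps\,\alpha\longrightarrow\alpha_\infty:=\sum_i\mu_i(y)\,(X_i\,dW_i-dX_i).\label{limalpha}
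\end{gather}

\medskip
\textit{Step 2 (Passing to the limit).} Suppose that the second assertion fails. Then there are $\eps_\nu\to0$, points $(X_\nu,y_\nu)\to(\xi,0)$ and subspaces $V_\nu$ defined over $\K$ with the following property. Writing $I_\nu=a(\eps_\nu X_\nu,y_\nu)$, the critical locus of $H\circ a^{-1}$ on $I_\nu+V_\nu$ contains an irreducible germ of curve through $I_\nu$. On this curve $H$ takes a constant value $E_\nu$.

Choose $R_\nu\to\infty$ so slowly that, for $\eps=\eps_\nu$, the maps $A$ and $\omega$ are defined on $\Omega_\nu=\{|(X,W)|<R_\nu\}\times B$. Consider the analytic set
\[
\mathcal S_\nu=\{(X,W,y)\in\Omega_\nu\ :\ A\in I_\nu+V_\nu,\quad\omega|_{V_\nu}=0,\quad H=E_\nu\}.
\]
Let $\Gamma$ be the submanifold $W=\log X$, near the point $p_\infty=(\xi,\log\xi,0)$. Our curve lifts to a germ of curve in $\mathcal S_\nu\cap\Gamma$ through $p_\nu=(X_\nu,\log X_\nu,y_\nu)$. Let $S_\nu$ be an irreducible component of $\mathcal S_\nu$ containing this germ. We may assume that its dimension $d\geq1$ does not depend on $\nu$. On the regular part of $S_\nu$ we have $dH=0$, and $dA$ takes values in $V_\nu$. By \eqref{identity}, $\alpha$ vanishes there.

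Treat $\eps,L,R,I,V,E$ as independent parameters, and restrict $H,\varphi,\psi_i$ to a closed polydisc. Then the $\mathcal S_\nu$ are members of one globally subanalytic family. The same is true of the sets of points where they are manifolds of real dimension $2d$. By Theorem \ref{limits}(i), there is a constant $C$ such that
\begin{equation}\label{volume}
\vol_{2d}\big(S_\nu\cap\{|(X,W)|<R\}\big)\leq CR^{2d}\qquad\text{for all }\nu\text{ and all }R\geq1.
\end{equation}
By Theorem \ref{limits}(ii) and a diagonal argument, we may assume that $S_\nu$ converges to a closed analytic subset $S_\infty$ of $\C^{2k}\times B$. It has pure dimension $d$, contains $p_\infty$, and satisfies \eqref{volume}. It has three further properties.

\smallskip
(a) \emph{The form $\alpha_\infty$ vanishes on the regular part of $S_\infty$.} Let $\Theta$ be the standard K\"ahler form and $g\geq0$ a test function. The integral of $g\,i\alpha\wedge\bar\alpha\wedge\Theta^{d-1}$ over $S_\nu$ is zero. By \eqref{limalpha} and the convergence of currents, the integral of $g\,i\alpha_\infty\wedge\bar\alpha_\infty\wedge\Theta^{d-1}$ over the limit chain is zero. The integrand is non-negative, which proves (a).

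\smallskip
(b) \emph{For $p,q\in S_\infty$ one has $\langle dh_0(y(p)),y(q)\rangle=0$. If $\K=\R$, one also has $\langle dh_0(y(p)),\overline{y(q)}\rangle=0$.} Approximate $p$ and $q$ by points $p'_\nu$ and $q'_\nu$ of $S_\nu$. The vector $A(q'_\nu)-A(p_\nu)$ lies in $V_\nu$, and so does its conjugate if $\K=\R$. Hence $\omega(p'_\nu)$ annihilates it, and also its conjugate if $\K=\R$. Now pass to the limit using \eqref{limA}. The first block does not contribute because $\omega'\to0$, and the second does not contribute because $v(x)\to0$.

\smallskip
(c) \emph{The set $S_\infty\cap\Gamma$ contains a non-constant holomorphic arc $\gamma$ with $\gamma(0)=p_\infty$.} Otherwise $p_\infty$ is isolated in $S_\infty\cap\Gamma$, so the boundary of a small ball around $p_\infty$ misses this set. It then misses $S_\nu\cap\Gamma$ for large $\nu$. The part of $S_\nu\cap\Gamma$ inside the ball is thus a compact analytic set, hence finite. But it contains a germ of curve through $p_\nu$.

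\medskip
\textit{Step 3 (The limit is algebraic).} Let $S$ be an irreducible component of $S_\infty$ containing $\gamma$. We claim that $y=0$ on $S$. If not, there is a holomorphic arc in $S$ through $p_\infty$ along which $y=y(t)$ is not constant. Let $U\subset\C^r$ be the subspace spanned by the vectors $y(t)$, together with their conjugates if $\K=\R$. It is defined over $\K$. By (b), every $dh_0(y(t))$ vanishes on $U$. So the critical locus of $h_0|_U$ contains a germ of curve through $0$, contrary to the hypothesis on $h_0$.

Thus $S$ is a closed analytic subset of $\C^{2k}\times\{0\}$. By \eqref{volume} and Theorem \ref{limits}(iii), it is algebraic.

\medskip
\textit{Step 4 (Ax's theorem produces a resonance).} Write $\gamma(t)=(X(t),W(t),0)$, with $X=\exp W$ and $X(0)=\xi$. Let $Y$ and $\h\neq0$ be as in Lemma \ref{axlemma}. Since $S$ is algebraic, $Y\subset S$.

The form $\alpha_\infty$ vanishes on the regular part of $Y$, even if $Y$ lies in the singular locus of $S$. Indeed, by (a) its pull-back to a resolution of $S$ is zero. Some component of the preimage of $Y$ dominates $Y$, and its map to $Y$ is generically a submersion.

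On $Y$ we have $\alpha_\infty=\sum_i\mu_iX_i\theta_i$. By Lemma \ref{axlemma}, it follows that
\begin{equation}\label{resonance}
\sum_{i=1}^k\mu_iX_i\,\eta_i=0\qquad\text{on }Y,\text{ for every }\eta\in\h.
\end{equation}
Take a non-zero $\eta\in\h\cap\Q^k$ and evaluate at $\gamma(0)$. This shows that the numbers $\mu_i\xi_i$ are linearly dependent over $\Q$.

Next, write $W'(t)=t^j(\zeta+O(t))$ with $\zeta\neq0$. Then $\zeta\in\h$, and $\bar\zeta\in\h$ because $\h$ is defined over $\Q$. Differentiate \eqref{resonance} along $\gamma$ with $\eta=\bar\zeta$, divide by $t^j$, and let $t\to0$. We obtain
\[
\sum_{i=1}^k\mu_i\xi_i\,|\zeta_i|^2=0.
\]
So the numbers $\mu_i\xi_i$ do not lie in an open half-plane bounded by a line through $0$. Hence $\xi$ is resonant, and this contradiction proves the proposition. \qed

\end{document}
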